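\documentclass{scrartcl}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TM}{\mathfrak{M}}
\newcommand{\sh}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dW}{\mathsf{W}}

\title{Undecidability of phase transitions\\ for planar maps with mixed faces}
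\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.9cm}
\begin{abstract}
We consider planar quadrangulations whose edges carry letters from a finite alphabet, each face receiving a strictly positive weight that depends on the word read around it. These are the planar quartic multi-matrix models with positive coefficients, or finite spin systems coupled to two-dimensional gravity. We prove that no algorithm can decide whether such a system has a phase transition, whether its string susceptibility exponent is that of pure gravity or that of the Ising model, or whether its generating function is algebraic. From a Turing machine we build an integer energy function which gives exactly Kazakov's Ising model if the machine runs forever, and a free energy that is analytic at all positive temperatures if it halts. The proof combines a high-temperature expansion, a rigidity estimate for Wang tilings of the sphere with uncontrolled vertex degrees, and the slice equations for hypermaps.
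\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

A hypermap is a map with oriented edges in which every face is bounded by a directed cycle. Planar hypermaps can be counted exactly, and this solves the Ising model on random maps~\cite{Kaz86,BK87,BS02,AB26}. The solution survives when the outer face is \emph{mixed}, that is, when its edges are allowed both orientations~\cite[Chapter~8]{Eyn16}. Bouttier, Eynard and Lejeune~\cite{BEL26} recently gave a combinatorial treatment of the first cases of this extension.

Suppose now that all faces may be mixed, and that the two orientations are replaced by a finite alphabet. One obtains the general finite spin system on a random planar map, or the general planar multi-matrix model. Three questions are asked of any such model. Is its generating function algebraic? Does it have a phase transition? What is its universality class? They have been answered for many particular models, see for instance~\cite{BK87,BB11,Tok25}, and one would like a criterion that reads the answers off the local weights. We show that there is no effective criterion for any of the three, even for quadrangulations with strictly positive weights.

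Undecidability enters lattice models through Wang tiles~\cite{Ber66,Rob71}. It is known for the spectral gap and the zero-temperature phase diagram of quantum spin systems~\cite{CPW15,BCW21}, and for some questions in field theory~\cite{Tac22}. In enumeration, Garrabrant and Pak~\cite{GP15} used Turing machines to construct permutation classes that are not P-recursive. The results closest to ours concern planar tensor networks. It is undecidable whether two graphs receive the same number of homomorphisms from every planar graph~\cite{MR20}, and Whistler~\cite{Whi26} showed that it is undecidable whether every planar network containing a given tensor has value zero. These two results are about the existence of one exceptional planar graph. Ours are about the sum over all planar maps and its singularities.

There are three difficulties. First, positive weights forbid no configuration, so they cannot impose the rules of a tiling. Second, face weights do not control vertex degrees, so that different computations can be spliced together at branch points. Third, a halting computation is an extremely small perturbation, and we must show that it removes the transition instead of displacing it.

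\subsection{Basic definitions and notations}
\label{sec:def}

A \emph{quadrangulation} is a rooted planar map whose faces all have degree $4$. Multiple edges and bridges are allowed. If it has $n$ faces, then it has $2n$ edges and $n+2$ vertices.

An \emph{alphabet} is a finite set $\cA$ with an involution $a\mapsto\bar a$, called conjugation. A \emph{labelling} of a quadrangulation writes conjugate letters on the two sides of each edge and marks one corner in each face. The \emph{word} $w_f\in\cA^4$ of a face $f$ is read counterclockwise inside $f$, starting from the marked corner. For example, if $\cA=\{a,\bar a\}$, the letters encode an orientation, and the faces of a hypermap are those with word $aaaa$ or $\bar a\bar a\bar a\bar a$. Given weights $u:\cA^4\to(0,\infty)$, we set
\begin{equation}\label{eq:Zu}
 Z_n[u]=\sum_{\substack{\text{labelled quadrangulations}\\ \text{with $n$ faces}}}\ \prod_f u(w_f).
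\end{equation}
The series $\sum_n Z_n[u]\,g^n/(4n)$ is the planar free energy of the formal matrix model with matrices $X_a=X_{\bar a}^*$ and interaction $g\sum_w u(w)\operatorname{tr}X_{w_1}X_{w_2}X_{w_3}X_{w_4}$.

\begin{Def}
A \emph{spin system} consists of an alphabet $\cA$, a finite set $\Sigma$ of face spins, and an energy function $\cE:\Sigma\times\cA^4\to\Z$. At inverse temperature $\beta>0$, its partition function $Z_n(\beta)$ is $Z_n[u]$ with
\[
 u(w)=\sum_{\varsigma\in\Sigma}e^{-\beta\cE(\varsigma,w)}.
\]
Its \emph{free energy} is $f(\beta)=\limsup_n\frac1n\ln Z_n(\beta)$. It has a \emph{phase transition} at $\beta$ if $f$ is not real-analytic at $\beta$.
\end{Def}

We write $a\asymp b$ when $a/b$ stays between two positive constants. The series $Z(g)=\sum_nZ_n(\beta)g^n$ has radius of convergence $g_c=e^{-f(\beta)}$. We say that the \emph{string susceptibility exponent} at $\beta$ is $\gamma$ if
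\[
 Z''(g)\asymp(g_c-g)^{-1-\gamma}\qquad\text{as } g\uparrow g_c .
\]
This is the generating function form of $Z_n\approx g_c^{-n}n^{\gamma-2}$. Pure gravity has $\gamma=-1/2$, and the critical Ising model has $\gamma=-1/3$.

All Turing machines are deterministic and start on a blank tape.

\subsection{Main results}

Define $\beta_c>0$ by $\cosh2\beta_c=4$.

\begin{thm}\label{thm:main}
There is an algorithm which, given a Turing machine $\TM$, outputs a spin system with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\TM$ does not halt, the system has exactly one phase transition, which is at $\beta_c$ and of third order. We have $\gamma=-1/3$ at $\beta_c$ and $\gamma=-1/2$ at every other $\beta$.
\item If $\TM$ halts, the free energy is real-analytic on $(0,\infty)$, and $\gamma=-1/2$ at every $\beta$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
No algorithm decides whether a spin system has a phase transition, or whether its exponent at $\beta_c$ is $-1/2$ or $-1/3$. If ZFC is consistent, there is a spin system which has a phase transition, although ZFC does not prove that it has one.
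\end{cor}

The first assertion follows from the undecidability of the halting problem. For the second, apply Theorem~\ref{thm:main} to a machine that searches for a contradiction in ZFC, and use G\"odel's second incompleteness theorem.

Our second result concerns exact enumeration.

\begin{thm}\label{thm:alg}
There is an algorithm which, given a Turing machine $\TM$, outputs an alphabet and positive integer weights $u$ such that $\sum_nZ_n[u]\,g^n$ is algebraic over $\Q(g)$ if and only if $\TM$ does not halt.
\end{thm}

\subsection{Outline}

In Section~\ref{sec:tiles} we construct tiles that can be assembled into a planar surface only if $\TM$ halts, and we bound the size of the surfaces that then exist. In Section~\ref{sec:system} we make these surfaces the only terms in the high-temperature expansion of a spin system, where they act on the faces of an Ising model that have spin $+$. In Section~\ref{sec:critical} we show that their effect is close enough to a magnetic field to remove the transition, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}. Appendix~\ref{app} derives the Ising equations that we use from those of hypermaps.

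\section{Wang tiles on the sphere}
\label{sec:tiles}

\subsection{Boxes, tiles and patches}

A \emph{Wang tile} is a unit square whose sides $\dS,\dE,\dN,\dW$ are coloured. The sides of colour $0$ are called \emph{walls}. A \emph{box} is a rectangle tiled by translates of Wang tiles, with matching colours, in which the walls are exactly the sides lying on the boundary. We start from a classical fact.

\begin{lem}\label{lem:wang}
From $\TM$ one can compute a finite set $\cW$ of Wang tiles as follows. If $\TM$ does not halt, there is no box. If $\TM$ halts, there are integers $2\le n_1<n_2<\cdots$ with $n_{i+1}/n_i\to\infty$ such that there is exactly one $n_i\times n_i$ box for each $i$, and no other box.
\end{lem}

\begin{proof}
Take a machine with a one-sided tape that simulates $\TM$. If the simulation ends, this machine goes on to visit a special state infinitely often, at times $n_1-1<n_2-1<\cdots$. Between two visits it performs idle computations long enough to ensure $n_{i+1}/n_i\to\infty$.

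Use the standard encoding of a computation by Wang tiles~\cite{Rob71}. The bottom row is the initial configuration, and each row determines the next configuration. Allow the top row only if it shows the special state. Finally, superimpose a diagonal signal that starts at the south-west corner and must end at the north-east corner. A box is then a square, and it is determined by its size.
\end{proof}

We now pass to objects that can be glued like the faces of a map.

\begin{Def}
Let $\cC$ be a finite set of colours with a conjugation. A \emph{tile} is an oriented quadrangle with a marked corner, each side of which either has a colour in $\cC$ or is \emph{free}. A \emph{patch} is a connected oriented surface, considered up to isomorphism, obtained from finitely many copies of tiles by gluing all coloured sides in pairs of conjugate colours. It is \emph{planar} if it has genus $0$. Its boundary components, which are made of the free sides, are its \emph{holes}.
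\end{Def}

Nothing is required of the vertex degrees of a patch. The goal of this section is the following statement.

\begin{prop}\label{prop:patch}
From $\TM$ one can compute a finite set $\cT$ of tiles, some of which are called \emph{ports}, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item A patch containing $k$ ports has $4k$ free sides, and the length of each hole is a multiple of $4$.
\item If $\TM$ does not halt, there is no planar patch.
\item If $\TM$ halts, every planar patch contains a port. Those with exactly one port are disks $P_1,P_2,\dots$, where $P_i$ has $N_i=40n_i^2+2$ tiles. A planar patch with $k\ge2$ ports has at least $\max(1.9\,N_1,144k)$ tiles.
\end{enumerate}
\end{prop}

Part (b) is of the same nature as the vanishing theorem of~\cite{Whi26}. The size estimate in (c) is what Section~\ref{sec:critical} needs in addition. The idea of placing many copies of a computation around a hub, so that Euler's formula leaves most of them intact, comes from combinatorial group theory, see for instance~\cite{SBR02}.

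\subsection{Construction of the tiles}

For $T\in\cW$ and $j\in\Z/40\Z$, let $T^j$ be a copy of $T$, reflected if $j$ is odd. Its sides keep their names $\dS,\dE,\dN,\dW$. We give to its side $D$ the new colour $(j,D,c,J)$, where $c$ is the Wang colour of that side, and $J$ is the set of walls among the two sides perpendicular to $D$. Conjugation is defined as follows.
\begin{itemize}
\item If $c\neq0$, the conjugate of $(j,D,c,J)$ is $(j,D',c,J)$, where $D'$ is the side opposite to $D$.
\item The conjugate of $(j,D,0,J)$ is $(j',D,0,J)$, where $j'=j+(-1)^j$ if $D\in\{\dW,\dN\}$, and $j'=j-(-1)^j$ if $D\in\{\dS,\dE\}$.
\end{itemize}
In both cases an orientation-preserving gluing matches endpoints with the same name: south end with south end, and so on. A patch made of the tiles $T^j$ has no free side, and we call it a \emph{closed tiling}.

The basic example is the \emph{lantern} built from a box. It consists of $40$ copies of the box, one for each $j$, glued alternately along their $\dW,\dN$ walls and along their $\dS,\dE$ walls. It is a sphere divided into $40$ lunes, whose two poles are the common south-west corner and the common north-east corner.

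To obtain $\cT$, we modify each tile $T^0$ whose sides $\dS$ and $\dW$ are both walls. Inserting four free sides at its south-west corner turns it into an octagon with sides $\dS,\dE,\dN,\dW,*,*,*,*$. We cut this octagon into the three tiles
\[
 (\dS,\dE,\dN,c_T),\qquad(\bar c_T,\dW,*,c'_T),\qquad(\bar c'_T,*,*,*),
\]
where $c_T,c'_T$ and their conjugates are four new colours used nowhere else. The last of the three tiles is a port. The set $\cT$ consists of these tiles and of the unmodified $T^j$.

In a patch, the new colours force the three tiles to occur together. Contracting the free sides therefore gives a bijection from patches to closed tilings, which preserves the genus. A patch with $k$ ports gives a closed tiling with $2k$ fewer tiles, in which exactly $k$ tiles $T^0$ have walls on both sides $\dS$ and $\dW$. A hole comes from a vertex and has four sides for each such tile whose south-west corner is at that vertex. This proves (a).

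\subsection{Counting sheets}

Consider a closed tiling of the sphere, with $k$ as above. Cutting it along the walls splits it into connected surfaces, which we call \emph{sheets}. The index $j$ is constant on each sheet.

An inner vertex of a sheet has degree divisible by $4$, since the four types of tile corners succeed each other cyclically around it. Now consider a boundary vertex of a sheet, and start from a tile that has a wall $D$ there. If the other side of this tile at the vertex is a wall too, we have a \emph{corner} of the sheet. Otherwise the component $J$ of the colours forces the next tile to have a wall $D$ as well, so the boundary is straight at this vertex. Consequently, the corners along a boundary component run cyclically through the four types. A sheet $\sh$ thus has the same number $c(\sh)$ of corners of each type, and the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
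 \chi(\sh)=c(\sh)-\sum_{v\text{ inner}}\Big(\frac{\deg v}4-1\Big).
\end{equation}
In particular $\chi(\sh)\le\min(1,c(\sh))$. If $\sh$ is a disk with $c(\sh)=1$, then all its inner vertices have degree $4$. It is a flat disk with four right angles and straight sides, hence a rectangle, hence a box.

\begin{lem}\label{lem:sheets}
We have $k\ge1$, and at least $36k+4$ sheets are boxes. If $k=1$, the closed tiling is a lantern.
\end{lem}

\begin{proof}
For a vertex $v$ of the graph formed by the walls, let $m(v)$ be its degree in that graph. The parity of $j$ changes across each wall, so $m(v)\ge2$.

Suppose that one of the $m(v)$ sectors around $v$ is a south-west corner of a sheet. By the component $J$, all of them are. Turning around $v$ we cross $\dW$ and $\dS$ walls alternately, and in one direction $j$ increases by $1$ at each crossing. So $m(v)$ is a multiple of $40$, and all values of $j$ occur equally often around $v$. The same holds for north-east corners. We call these two kinds of vertices \emph{poles}. It follows that
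\[
 \sum_\sh c(\sh)=40k,\qquad\sum_{v\text{ pole}}m(v)=80k ,
\]
and that there are at most $2k$ poles. Euler's formula gives
\begin{equation}\label{eq:Euler}
 2=\sum_\sh\chi(\sh)+\sum_v\Big(1-\frac{m(v)}2\Big)\le\sum_\sh\chi(\sh)-38k .
\end{equation}
Hence at least $38k+2$ sheets are disks, and each of them has $c\ge1$. As the total of $c$ is $40k$, we have $k\geq 1$, and at most $2k-2$ of these disks have $c\ge2$. The others, at least $36k+4$ in number, are boxes.

If $k=1$, the $40$ boxes account for all the corners. Then $\sum\chi(\sh)\le40$, so that~\eqref{eq:Euler} is an equality and $m(v)=2$ at every vertex that is not a pole. Each side of a box is therefore glued as a whole to a side of another box. By connectedness there is no other sheet. Adjacent boxes have the same side length, so they are copies of the same box by Lemma~\ref{lem:wang}, and we have a lantern.
\end{proof}

Parts (b) and (c) of Proposition~\ref{prop:patch} follow. Indeed, a planar patch with $k$ ports requires the existence of a box, and has at least $(36k+4)n_1^2+2k$ tiles. This number is at least $144k$, and for $k\ge2$ it is at least $76n_1^2+4\ge1.9\,N_1$.

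\begin{rem}
Patches with several ports cannot be avoided. Any branched cover of a closed tiling, ramified at vertices, is again a closed tiling.
\end{rem}

\section{A spin system with hidden patches}
\label{sec:system}

\subsection{The energy function}

Number the tiles of $\cT$ as $T_1,\dots,T_{|\cT|}$, and set
\[
 M=4|\cT||\cC|^2,\qquad L=(L_0M)^{100},
\]
where $L_0$ is a large absolute integer, chosen in Section~\ref{sec:halt}. The letters and the face spins are
\[
 (s,c,\zeta)\in\cA=\{\pm1\}\times\cC\times\{\pm1\},\qquad(\sigma,i,\tau)\in\Sigma=\{\pm1\}\times\{1,\dots,L\}\times\{\pm1\},
\]
and the conjugate of $(s,c,\zeta)$ is $(s,\bar c,\zeta)$. We call $\sigma$ the \emph{Ising spin}.

Consider a face $f$ with spin $(\sigma,i,\tau)$. If $i\le|\cT|$, we lay the tile $T_i$ on $f$, marked corner on marked corner. We say that $f$ is \emph{matched} if $\sigma=+1$, $i\le|\cT|$, and each coloured side of $T_i$ lies on a letter with the same colour $c$. In that case $\zeta_f$ denotes the product of the signs $\zeta$ on these sides. The energy of $f$ is
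\begin{equation}\label{eq:energy}
 \cE=-\sigma(s_1+s_2+s_3+s_4)-\begin{cases}\zeta_f&\text{if $f$ is matched,}\\ \tau&\text{otherwise.}\end{cases}
\end{equation}
This is the spin system of Theorem~\ref{thm:main}. We set
\[
 \theta=\frac1{\cosh2\beta}\in(0,1),\qquad\kappa=1-\theta^2,\qquad\delta=\frac{\tanh\beta}L .
\]
An edge is \emph{frustrated} if its two sides have different Ising spins. A patch $P$ with $N$ tiles and $k$ ports receives the weight
\begin{equation}\label{eq:wP}
 w(P)=(\delta/4)^N\,|\cC|^{-(2N-2k)} .
\end{equation}
A \emph{family of patches} in a quadrangulation is a placement of tiles on some of the faces, such that each coloured side faces a side of conjugate colour. Its connected components, for the gluing along coloured sides, are planar patches.

\begin{lem}\label{lem:expansion}
We have $Z_n(\beta)=K(\beta)^n\widetilde Z_n$, with $K(\beta)=8L\cosh\beta\,(4|\cC|\cosh2\beta)^2$. Here $\widetilde Z_n$ counts quadrangulations with $n$ faces, endowed with Ising spins and with a family of patches lying on $+$ faces, with a weight $\theta$ per frustrated edge and a weight $w(P)$ per patch.
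\end{lem}

\begin{proof}
The sum over the sign $s$ of an edge gives $2\cosh2\beta$, or $2$ if the edge is frustrated. The sum over the sign $\tau$ of a face gives $2\cosh\beta\,(1+\zeta_f\tanh\beta)$ if the face is matched, and $2\cosh\beta$ otherwise. Hence
\begin{equation}\label{eq:Ztilde}
 \widetilde Z_n=\sum_{\text{quadrangulations}}\ \sum_{\sigma}\ \theta^{\#\{\text{frustrated edges}\}}\ \mathbb E\Big[\prod_f\big(1+\mathbf 1_{f\text{ matched}}\,\zeta_f\tanh\beta\big)\Big],
\end{equation}
where $\mathbb E$ is the uniform average over the marked corners and the variables $i$, $c$, $\zeta$.

Expand the product. A term selects some $+$ faces and lays a tile on each of them, and each such placement has probability $1/(4L)$. The average over the signs $\zeta$ vanishes unless every edge is covered by $0$ or $2$ coloured sides. For an edge covered twice, the colour condition has probability $1/|\cC|$ if the two colours are conjugate, and $0$ otherwise. It remains to note that a patch has $2N-2k$ such edges.
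\end{proof}

If $\TM$ does not halt, the family is always empty, and $\widetilde Z_n$ is exactly the partition function of the Ising model on quadrangulations.

We record two bounds, in which $C$ is an absolute constant:
\begin{equation}\label{eq:count}
 w(P)\ge(\delta/M)^N,\qquad\sum_{\substack{P\text{ planar with $N$ tiles}\\\text{and a marked free side}}}w(P)\le(CM\delta)^N .
\end{equation}
For the second one, encode $P$ by its dual map, with a pendant edge for each free side, together with a tile and a rotation at each of the $N$ other vertices. The dual is a rooted planar map with at most $4N$ edges, and there are at most $12^e$ rooted planar maps with $e$ edges.

\subsection{Reduction to an Ising model with modified face weights}

From now on each vertex has weight $t$, and each inner quadrangle has an additional weight $1/3$. The indices $\ell$ and $d$ run over the positive multiples of $4$.

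Let $D_\ell(t)$ count the objects of Lemma~\ref{lem:expansion} with an additional rooted outer face of degree $\ell$, which has spin $+$ and carries no tile. Let $F_\ell(t;p)$ count planar Ising maps with the same kind of outer face and without patches, in which the $-$ faces are quadrangles of weight $1/3$, while an inner $+$ face of degree $d$ has weight $p_d$.

\begin{lem}\label{lem:reduction}
For fixed $\beta$ we have $\widetilde Z_n\asymp3^n[t^{n+2}]D_4(t)$. Moreover $D_\ell(t)=F_\ell(t;p)$ with
\begin{equation}\label{eq:p}
 p_d=\frac{1+h(t)}3\,\mathbf 1_{d=4}+e_d,\qquad h(t)=12\sum_{i\ge1}w(P_i)\,3^{-N_i}\,t^{N_i-1},
\end{equation}
\begin{equation}\label{eq:e}
 e_d=\sum_Pw(P)\,3^{-N}\,t^{\operatorname{int}(P)}\prod_{\text{other holes}}D_{\text{length of the hole}} .
\end{equation}
The last sum is over planar patches with at least two ports and a marked side on a hole of length $d$. We denote by $N$ the number of tiles of $P$ and by $\operatorname{int}(P)$ its number of inner vertices. If $\TM$ does not halt, $h$ and all the $e_d$ are zero.
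\end{lem}

\begin{proof}
The quantity $3^{n-1}[t^{n+2}]D_4$ is obtained from~\eqref{eq:Ztilde} by fixing the spin of the root face to $+$ and replacing its factor in the product by $1$. That factor lies between $1-\tanh\beta$ and $2$, and changing one spin affects at most four edges. This gives the first claim.

The second claim is the usual substitution for stuffed maps~\cite{Bor14}. By planarity, each patch has exactly one hole facing the outer face. Each of its other holes is filled by a disk counted by some $D_\ell$. Replace every outermost patch, together with the disks filling its other holes, by a single $+$ face. This is a bijection onto Ising maps in which each $+$ face is either an ordinary quadrangle or is decorated by a rooted patch with its fillings. Each $P_i$ has four rootings and $N_i-1$ inner vertices, which gives $h$. The other patches give~\eqref{eq:e}.
\end{proof}

By Euler's formula, a planar patch with $k$ ports and $b\le k$ holes has $\operatorname{int}(P)=N-2k+2-b$. In view of Proposition~\ref{prop:patch}, we have $N/2\le\operatorname{int}(P)\le N$, and the total length $4k$ of the holes is at most $N$. In particular, \eqref{eq:e} is a well-defined formal series in $t$.

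If $t_c$ is the radius of convergence of $D_4$, Lemma~\ref{lem:reduction} shows that
\begin{equation}\label{eq:free}
 f(\beta)=\ln\frac{3K(\beta)}{t_c},
\end{equation}
and that the exponent is $\gamma$ if and only if $D_4''(t)\asymp(t_c-t)^{-1-\gamma}$.

\section{Critical behaviour}
\label{sec:critical}

In this section we determine $t_c$ and $\gamma$. The term $h$ in~\eqref{eq:p} is a magnetic field. We first treat it as a constant, and then show that it dominates the terms $e_d$.

\subsection{Review of the Ising model on quadrangulations}

The following equations are those of hypermaps, written in variables that remain regular for all $\theta\in[0,1]$. They are derived in Appendix~\ref{app}.

\begin{prop}\label{prop:ising}
There are power series $\rho,A,B$ in $t$, without constant term, such that, setting
\[
 x(z)=z+\frac Az-\frac{\kappa\theta^2\rho^3}{3z^3},\qquad v_i=\sum_dp_d\,[z^i]x(z)^{d-1},
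\]
we have
\begin{gather}
 A=\rho(1-\kappa B),\qquad B=\rho(1-\kappa v_1),\qquad t=\rho-\rho v_1-B^2+\kappa\theta^2\rho^3v_3,\label{eq:sys}\\
 F_\ell=[z^{-1}]\,x(z)^\ell\,x'(z)\Big(\frac{\rho(1-B)}z-\frac{\theta^2\rho^3}{3z^3}-\sum_{i<0}v_iz^i\Big),\label{eq:disk}\\
 \frac{\partial F_\ell}{\partial t}=[z^0]x(z)^\ell,\qquad\frac{\partial F_\ell}{\partial p_d}=\frac1d\sum_{j\ge1}j\,\big([z^j]x(z)^\ell\big)\big([z^{-j}]x(z)^d\big).\label{eq:deriv}
\end{gather}
\end{prop}

Suppose that $e_d=0$ for all $d$ and that $h$ is a constant. Then $v_1=(1+h)A$ and $v_3=(1+h)/3$. Set
\[
 \xi=\kappa\rho\sqrt{1+h},\qquad\varepsilon=\frac{2(2+h)}{\sqrt{1+h}}-4=\frac{h^2}2+O(h^3).
\]
The first two equations of~\eqref{eq:sys} are linear in $(A,B)$, with solution
\begin{equation}\label{eq:A0}
 A_0=\frac{\rho(1-\kappa\rho)}{1-\xi^2},\qquad B_0=\frac{\rho(1-(1+h)\kappa\rho)}{1-\xi^2}.
\end{equation}
The third becomes the parametrization of Boulatov and Kazakov~\cite{BK87}, see also~\cite{BS02,Tok25}:
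\[
 t=\Phi_0(\rho,h):=\frac\rho\kappa\left(\frac1{(1+\xi)^2}-\frac{\varepsilon\,\xi}{2(1-\xi^2)^2}-\theta^2\Big(1-\frac{\xi^2}3\Big)\right).
\]
Its derivative factors as
\begin{equation}\label{eq:dPhi}
 \partial_\rho\Phi_0=\frac{1-\xi}{(1+\xi)^3}\cdot\frac{1-\Lambda}\kappa,\qquad\Lambda=\theta^2(1+\xi)^4+\varepsilon\,\frac{\xi(1+\xi^2)}{(1-\xi)^4}.
\end{equation}
Finally, $[z^0]x(z)^4$ is equal to $\Pi_0(\rho,h):=6A_0^2-\frac43\kappa\theta^2\rho^3$.

\begin{lem}\label{lem:Pi}
If $h\ge0$, $0\le\xi<1$ and $\Lambda\le2$, then $\partial_\rho\Pi_0\ge\rho$.
\end{lem}

\begin{proof}
We have $A_0=\frac\rho{1+\xi}+\big(1-(1+h)^{-1/2}\big)\frac{\rho\,\xi}{1-\xi^2}$, where the second term is nonnegative and nondecreasing in $\rho$. Hence $12A_0\,\partial_\rho A_0\ge12\rho/(1+\xi)^3$. On the other hand,
\[
 4\kappa\theta^2\rho^2\le4\theta^2\xi\rho\le\frac{8\xi\rho}{(1+\xi)^4}\le\frac{4\rho}{(1+\xi)^3}.
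\]
The difference is at least $8\rho/(1+\xi)^3\ge\rho$.
\end{proof}

\subsection{When the machine does not halt}

Here $h=0$, so that $t=\Phi_0(\rho,0)$ and $D_4'(t)=\Pi_0(\rho,0)$. Both functions are analytic for $\rho\ge0$. By~\eqref{eq:dPhi}, the first zero $\rho_c$ of $\partial_\rho\Phi_0$ is at
\[
 \xi_c=\min(1,\xi_*),\qquad\xi_*=\theta^{-1/2}-1 .
\]
This zero is simple, except that it is double when $\theta=1/4$, that is when $\beta=\beta_c$.

The series $D_4$ has nonnegative coefficients and continues analytically along $[0,\Phi_0(\rho_c,0))$. By Pringsheim's theorem it converges on this interval. There $D_4''=\partial_\rho\Pi_0/\partial_\rho\Phi_0$, and the numerator has a positive limit at $\rho_c$ by Lemma~\ref{lem:Pi}. Hence $t_c=\Phi_0(\rho_c,0)$, and $D_4''\asymp(t_c-t)^{-1/2}$ for $\beta\ne\beta_c$, while $D_4''\asymp(t_c-t)^{-2/3}$ for $\beta=\beta_c$.

On the two sides of $\beta_c$, the radius $t_c$ is given by the values of $\Phi_0(\cdot,0)$ at $\xi=\xi_*$ and at $\xi=1$, which are analytic functions of $\beta$. Integrating~\eqref{eq:dPhi} between these two points shows that their difference is of exact order $(1-\xi_*)^3$, hence of exact order $(\beta-\beta_c)^3$. With~\eqref{eq:free}, this proves Theorem~\ref{thm:main}(i).

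\subsection{When the machine halts}
\label{sec:halt}

Fix $\beta>0$ and set
\[
 \lambda=\delta^{N_1},\qquad\eta=\lambda^{1.85}.
\]
In this subsection, $c$, $C$ and the constants in $O(\cdot)$ are positive and absolute: they do not depend on $\TM$, $\beta$ or $L_0$. We choose $L_0$ large with respect to all of them. Since $\delta<1/L$, we then have $CM\le\delta^{-1/100}$, and each of the positive powers of $\lambda$ that appear below is as small as we need.

Let $\mathbb D$ be the polydisc $|\rho|,|A|,|B|,|t|\le30$. By~\eqref{eq:p} and~\eqref{eq:count},
\begin{equation}\label{eq:h}
 |h(t)|,\ |h'(t)|\le\lambda^{0.98}\quad\text{for }|t|\le30,\qquad h(t)\ge\lambda^{1.01}\quad\text{for }\tfrac1{100}\le t\le30 .
\end{equation}

\subsubsection{Eliminating the patches with several ports}

Let $\Gamma\geq1$ be an absolute bound, on $\mathbb D$, for the sum of the moduli of the coefficients of $x(z)$. For a sequence $e=(e_d)$ we write $\|e\|=\sum_d|e_d|\Gamma^d$.

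\begin{lem}\label{lem:elim}
There are analytic functions $e_d$ and $R$ of $(\rho,A,B,t)\in\mathbb D$, with $\|e\|\le\eta$ and $R=O(\lambda^{0.98})$, such that:
\begin{itemize}
\item the $e_d$ solve~\eqref{eq:e} when $D_\ell$ is replaced by the right-hand side of~\eqref{eq:disk};
\item if $\rho(t),A(t),B(t)$ are the series of Proposition~\ref{prop:ising} for the weights~\eqref{eq:p}, then these functions give the true weights $e_d$, and
\begin{equation}\label{eq:D4}
 D_4'(t)=6A^2-\tfrac43\kappa\theta^2\rho^3+R(\rho,A,B,t).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
If $\|e\|\le1$, then $\sum_i|v_i|=O(1)$ on $\mathbb D$, so the right-hand side of~\eqref{eq:disk} is bounded by $C^\ell$. In a term of~\eqref{eq:e}, the number of inner vertices and the total length of the holes are at most $N$. By~\eqref{eq:count} and Proposition~\ref{prop:patch}(c), the right-hand side of~\eqref{eq:e} therefore has norm at most
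\begin{equation}\label{eq:eta}
 \sum_{N\ge1.9N_1}(CM\delta)^N\le2\lambda^{0.99\times1.9}\le\eta .
\end{equation}
It is an analytic map from the unit ball to the ball of radius $\eta$. By Cauchy's estimate it is a contraction on the ball of radius $1/2$, and its fixed point is analytic in $(\rho,A,B,t)$. Since $\operatorname{int}(P)>0$, equation~\eqref{eq:e} determines the coefficients of the $e_d$ in $t$ recursively. So this fixed point gives the true weights after substitution.

Let a prime denote the total derivative in $t$. By Lemma~\ref{lem:reduction} and~\eqref{eq:deriv},
\[
 D_\ell'=[z^0]x(z)^\ell+\sum_d\frac{\partial F_\ell}{\partial p_d}\,p_d',\qquad\Big|\frac{\partial F_\ell}{\partial p_d}\Big|\le\ell\,\Gamma^{\ell+d}\quad\text{on }\mathbb D .
\]
Differentiate~\eqref{eq:p} and~\eqref{eq:e}, and insert this expression for $D_\ell'$. Differentiation only changes the constant $C$ in~\eqref{eq:eta}. We obtain a linear equation $p'=a+\mathcal Lp'$, whose coefficients are analytic on $\mathbb D$, with $\|a\|=O(\lambda^{0.98})$ and $\|\mathcal L\|=O(\eta)$. Its Neumann series expresses $p'$ as an analytic function on $\mathbb D$ of norm $O(\lambda^{0.98})$. Taking $\ell=4$ gives~\eqref{eq:D4}.
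\end{proof}

\subsubsection{Reduction to one variable}

We now solve~\eqref{eq:sys}, in which $v_1=(1+h)A+O(\eta)$ and $v_3=(1+h)/3+O(\eta)$. Define
\[
 I=[0,\rho_{\max}],\qquad\rho_{\max}=\min\Big(2,\frac{1-\lambda^{0.55}}\kappa\Big).
\]
For a point of $I$, let $r=1-\kappa\rho\in[\lambda^{0.55},1]$. We let $\rho$ vary in the complex disc of radius $r/10$ around that point, and $t$ in the disc $|t|\le30$.

Since $|h|$ is much smaller than $r$, we have $|1-\xi^2|\ge cr$ there. By~\eqref{eq:A0}, both $A_0$ and $B_0$ are equal to $\rho/(1+\kappa\rho)+O(\lambda^{0.98}/r)$, so their moduli are less than $2.4$. The first two equations of~\eqref{eq:sys} form a linear system whose inverse has norm $O(1/r)$, perturbed by an analytic term of size $O(\eta)$. By contraction they have an analytic solution
\[
 A=A_0+O(\eta/r),\qquad B=B_0+O(\eta/r).
\]
Substituting it in the third equation and in~\eqref{eq:D4}, we get $t=\Phi(\rho,t)$ and $D_4'=\Pi(\rho,t)$ for analytic functions $\Phi$ and $\Pi$. Cauchy's estimates give, for $\rho\in I$ and $j=0,1,2$,
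\begin{equation}\label{eq:errors}
 \partial_\rho^j\Phi=\partial_\rho^j\Phi_0(\rho,h(t))+O(\eta/r^{j+1}),\qquad\partial_\rho\Pi=\partial_\rho\Pi_0(\rho,h(t))+O(\lambda^{0.98}/r).
\end{equation}

We also have $\Phi=\Phi_0(\rho,0)+O(\lambda^{0.98}/r)$, and the right-hand side of the third equation of~\eqref{eq:sys} shows that $|\Phi|<15$. So on $|t|\le16$ the map $t\mapsto\Phi(\rho,t)$ is a contraction, with $\partial_t\Phi=O(\lambda^{0.43})$. Its fixed point $\hat t(\rho)$ is analytic in a neighbourhood of $I$ and real on $I$, and it satisfies
\[
 \hat t(0)=0,\qquad\hat t\,'(\rho)=\frac{\partial_\rho\Phi}{1-\partial_t\Phi}.
\]
We have $\hat t\,'(0)=1$. Equations~\eqref{eq:sys}, \eqref{eq:disk} and~\eqref{eq:e} determine the Taylor coefficients of $\rho,A,B$ and $e_d$ recursively. Hence the inverse of $\hat t$ near $0$ is the series $\rho(t)$ of Proposition~\ref{prop:ising}.

\subsubsection{The first critical point is nondegenerate}

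\begin{lem}\label{lem:fold}
The function $\hat t\,'$ has a first zero $\rho_c$ in the interior of $I$. At this point, $\hat t\,''<0$ and $\partial_\rho\Pi>0$.
\end{lem}

\begin{proof}
For $\rho\le1/30$ and $h=0$, we have $(1-\Lambda)/\kappa\ge1-15\rho\ge1/2$, so that $\partial_\rho\Phi_0\ge0.4$. Thus $\hat t\,'\ge1/3$ on $[0,1/30]$, and $\hat t(1/30)\ge1/100$.

Let $\rho\in I$ be such that $\rho\ge1/30$ and $\hat t\,'>0$ on $[0,\rho)$, and evaluate everything at $t=\hat t(\rho)$. Then $t\ge1/100$, so that $h\ge\lambda^{1.01}$ by~\eqref{eq:h}. Moreover $1-\xi\asymp r$. With $Y=(1-\Lambda)/\kappa$, equations~\eqref{eq:dPhi} and~\eqref{eq:errors} give
\begin{equation}\label{eq:Y}
 \partial_\rho\Phi=\frac{1-\xi}{(1+\xi)^3}\big(Y+O(\eta/r^3)\big),\qquad\eta/r^3\le\lambda^{0.2}.
\end{equation}

Suppose that $\rho=\rho_{\max}$. If $\rho_{\max}=2$, then $\kappa<1/2$, and $Y\le1-4\theta^2\rho\le-3$. Otherwise $r=\lambda^{0.55}$, so $\Lambda\ge ch^2/r^4\ge c\lambda^{-0.18}$, and again $Y\le-3$. In both cases $\hat t\,'(\rho_{\max})<0$, which is absurd. So $\hat t\,'$ has a first zero $\rho_c\in(1/30,\rho_{\max})$.

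At $\rho_c$, equation~\eqref{eq:Y} gives $Y=O(\eta/r^3)$, and hence $\Lambda=1+O(\lambda^{0.2})$. Differentiating~\eqref{eq:dPhi} and using~\eqref{eq:errors}, we find
\[
 \partial_\rho^2\Phi=-\frac{(1-\xi)\sqrt{1+h}}{(1+\xi)^3}\,\partial_\xi\Lambda+O(\eta/r^3).
\]
Each of the two terms of $\Lambda$ has logarithmic derivative at least $2$, so $\partial_\xi\Lambda\ge1$. If $\xi\ge1/2$, the second term also gives $\partial_\xi\Lambda\ge ch^2/r^5$. In all cases,
\[
 r^3(1-\xi)\,\partial_\xi\Lambda\ \ge\ c\max\Big(r^4,\frac{h^2}r\Big)\ \ge\ c\,(r^4)^{1/5}\Big(\frac{h^2}r\Big)^{4/5}=c\,h^{8/5}\ \ge\ c\,\lambda^{1.62}.
\]
This is much larger than $\eta=\lambda^{1.85}$. Therefore $\partial_\rho^2\Phi<0$, and $\hat t\,''(\rho_c)=\partial_\rho^2\Phi/(1-\partial_t\Phi)<0$.

Finally, Lemma~\ref{lem:Pi} and~\eqref{eq:errors} give $\partial_\rho\Pi\ge1/30-O(\lambda^{0.43})>0$ at $\rho_c$.
\end{proof}

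We can now prove Theorem~\ref{thm:main}(ii). The relation $D_4'(\hat t(\rho))=\Pi(\rho,\hat t(\rho))$ continues $D_4$ analytically along $[0,\hat t(\rho_c))$. By Pringsheim's theorem, $D_4$ converges on this interval. There, by Lemma~\ref{lem:fold},
\[
 D_4''=\frac{\partial_\rho\Pi}{\hat t\,'(\rho)}+\partial_t\Pi\asymp\frac1{\rho_c-\rho}\asymp\big(\hat t(\rho_c)-t\big)^{-1/2}\qquad\text{as }\rho\uparrow\rho_c .
\]
Hence $t_c=\hat t(\rho_c)$ and $\gamma=-1/2$.

The parameters $\theta$ and $\delta$ are analytic in $\beta$. The contraction arguments above remain valid, with $\lambda$ kept fixed, for complex $\beta$ near the chosen value, so $\hat t$ is jointly analytic in $(\rho,\beta)$. The zero $\rho_c$ is simple and $\hat t\,'>0$ on $[0,\rho_c)$. By the implicit function theorem it moves analytically with $\beta$, and it remains the first zero. Thus $t_c$ is analytic at every $\beta>0$, and so is $f$ by~\eqref{eq:free}. This completes the proof of Theorem~\ref{thm:main}.

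\begin{rem}
In case (ii), $\widetilde Z_n$ is equal to the Ising partition function for all $n<N_1$. No computable function of the size of $\TM$ bounds $N_1$. So the two cases cannot be told apart by computing a number of coefficients prescribed in advance.
\end{rem}

\section{Algebraicity}
\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. The Ising spins are no longer needed, and we isolate the patches with one port by a congruence.

Take the alphabet $\cC\times\{\pm1\}$, in which the conjugate of $(c,\zeta)$ is $(\bar c,\zeta)$. Choose a prime $\pi>\max(3,|\cC|)$. Set $\pi_T=\pi$ if the tile $T$ is a port, and $\pi_T=1$ otherwise. Choose an integer $L>\sum_T\pi_T$ that is not divisible by $\pi$, and define
\[
 u(w)=L+\sum_{T\in\cT}\pi_T\,\zeta_T(w).
\]
Here $\zeta_T(w)$ is the product of the signs $\zeta$ of $w$ on the coloured sides of $T$ if the colours of $w$ agree with those of $T$ on these sides, and $\zeta_T(w)=0$ otherwise. The $u(w)$ are positive integers.

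As in Lemma~\ref{lem:expansion}, we have $Z_n[u]=(16L|\cC|^2)^n\widetilde Z_n$, where $\widetilde Z_n$ now counts quadrangulations with a family of patches, each patch having weight $\pi^k(4L)^{-N}|\cC|^{-(2N-2k)}$. It suffices to study $\widetilde Z(g)=\sum_n\widetilde Z_ng^n$.

Let $q_n$ be the number of quadrangulations with $n$ faces. The series
\[
 Q(g)=\sum_{n\ge1}q_ng^{n-1}=2+9g+\cdots
\]
is algebraic~\cite{Tut63}. If $\TM$ does not halt, then $\widetilde Z=gQ$ is algebraic.

Suppose that $\TM$ halts. The series $U=(\widetilde Z-gQ)/\pi$ has $\pi$-integral coefficients, and modulo $\pi$ only the families consisting of a single patch $P_i$ contribute to it. Such an object is obtained by inserting $P_i$ in the root face of a quadrangulation with $n$ faces, and then choosing one of the $4(n-1+N_i)$ possible roots. Hence
\begin{equation}\label{eq:U}
 U\equiv\sum_{i\ge1}\alpha_i\,g^{N_i}\big(N_iQ+gQ'\big)\pmod\pi,
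\end{equation}
where the $\alpha_i$ are nonzero in $\F_\pi$. The factor $N_iQ+gQ'=2N_i+9(N_i+1)g+\cdots$ has valuation $0$ or $1$ modulo $\pi$.

Assume that $\widetilde Z$ is algebraic. Then so are $U$, $Q$ and $Q'$. Reducing primitive polynomial equations modulo $\pi$ shows that their reductions are algebraic over $\F_\pi(g)$. They generate a function field of one variable, contained in $\F_\pi(\!(g)\!)$.

Let $U_j$ be the sum of the terms $i>j$ in~\eqref{eq:U}. It is a nonzero element of this field, and it vanishes to order at least $N_{j+1}$ at the place $g=0$. It is also the difference between $U$ and a combination of $Q$ and $Q'$ whose coefficients are polynomials of degree at most $N_j+1$. So it has $O(N_j)$ poles, counted with multiplicity. A nonzero function has as many zeros as poles, hence $N_{j+1}=O(N_j)$. This contradicts Lemma~\ref{lem:wang}, and Theorem~\ref{thm:alg} is proved.

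\section{Conclusion}

Hypermaps with one mixed face can be counted exactly. Once all faces are mixed and the alphabet is arbitrary, the algebraicity of the generating function, the existence of a phase transition and the string susceptibility exponent all become undecidable. Any effective classification of matter coupled to planar maps must therefore restrict the class of weights, and strict positivity is not a sufficient restriction.

Our construction leaves several questions open. The alphabet grows with the machine, and we do not know whether Theorem~\ref{thm:main} holds for a fixed alphabet, in particular for the two letters of hypermaps. The small domains reached in~\cite{Whi26} suggest that faces of large degree could help. Our weights are also not invariant under reflection, and this is essential to the proof, since a tile and its mirror image would always close up into a planar patch. The decidability of phase transitions for reflection-positive systems is not settled here.

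\appendix
\section{From hypermaps to Ising quadrangulations}
\label{app}

We prove Proposition~\ref{prop:ising}. Consider planar hypermaps with a weight $t$ per vertex, and a weight $t_m^\circ$ (resp.\ $t_m^\bullet$) per white (resp.\ black) inner face of degree $m$. Let $F_\ell^\circ$ count those with a rooted white boundary of degree $\ell$. Set $V_\circ'(X)=\sum_mt_m^\circ X^{m-1}$. Define $X(s)=\sum_{i\ge-1}a_is^{-i}$ and $Y(s)=s^{-1}+\sum_{i\ge0}b_is^i$ by
\begin{equation}\label{eq:slices}
 a_i=t\,\mathbf 1_{i=-1}+\sum_mt_m^\bullet\,[s^{-i}]Y(s)^{m-1},\qquad b_i=[s^i]V_\circ'(X(s)).
\end{equation}
We use the following results of~\cite[Section~1.3]{AB26}, see also~\cite{Eyn16,BEL26}:
\begin{gather}
 \sum_{\ell\ge0}\frac{F_\ell^\circ}{X(s)^{\ell+1}}=Y(s)-V_\circ'(X(s)),\label{eq:hypdisk}\\
 \frac{\partial F_\ell^\circ}{\partial t}=[s^0]X^\ell,\qquad m\,\frac{\partial F_\ell^\circ}{\partial t_m^\circ}=\sum_{j\ge1}j\,\big([s^j]X^\ell\big)\big([s^{-j}]X^m\big).\label{eq:hypder}
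\end{gather}

Give the weight $1/\theta$ to the faces of degree $2$ of both colours, and collapse them. We obtain a map with arbitrarily coloured faces, where white stands for $+$. An edge between faces of the same colour comes from an odd chain of digons, and a frustrated edge from an even chain. Their weights are $\omega$ and $\omega\theta$ respectively, where
\[
 \omega=\frac{\theta^{-1}}{1-\theta^{-2}}=-\frac\theta\kappa .
\]
These sums converge for $\theta>1$. The coefficients of all our series are rational functions of $\theta$, so the identities obtained below also hold for $0<\theta<1$.

Take $t_d^\circ=p_d\,\omega^{-d/2}$ for $d$ a multiple of $4$, take $t_4^\bullet=\omega^{-2}/3$, and let all other weights of degree different from $2$ be zero. Then $F_\ell^\circ=\omega^{\ell/2}F_\ell$. The series $X$ and $Y$ are odd, and $X=a_{-1}s+a_1s^{-1}+a_3s^{-3}$ with $a_3=\omega^{-2}/3$. Define
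\[
 \rho=\frac{a_{-1}}{\omega\theta},\qquad A=\frac{a_{-1}a_1}\omega,\qquad B=\frac{b_1}\omega,\qquad s=\frac{\omega^{1/2}z}{a_{-1}} .
\]
With these notations,
\[
 X(s)=\omega^{1/2}x(z),\qquad V_\circ'(X(s))=\frac{X(s)}\theta+\omega^{-1/2}\sum_iv_iz^i .
\]
Equations~\eqref{eq:slices} give
\[
 b_1=\omega\rho(1-\kappa v_1),\quad b_3=\omega\theta^3\rho^3v_3,\quad a_1=\frac1\theta+\frac{b_1}{\omega^2},\quad a_{-1}=t+\frac{b_1}\theta+\frac{b_1^2+b_3}{\omega^2}.
\]
The first and third relations are the first two equations of~\eqref{eq:sys}. The last one reads $t=(B-\theta^2\rho)/\kappa-B^2+\kappa\theta^2\rho^3v_3$, which is the third equation of~\eqref{eq:sys}.

By~\eqref{eq:slices}, the right-hand side of~\eqref{eq:hypdisk} is $s^{-1}$ minus the part of $V_\circ'(X(s))$ with negative powers of $s$. Multiplied by $\omega^{1/2}$, it is therefore equal to
\[
 \frac{A-\theta^2\rho}{\kappa z}-\frac{\theta^2\rho^3}{3z^3}-\sum_{i<0}v_iz^i,\qquad\text{with}\quad\frac{A-\theta^2\rho}\kappa=\rho(1-B).
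\]
Extracting $F_\ell$ as a residue at infinity gives~\eqref{eq:disk}. Finally, the expressions in~\eqref{eq:hypder} are invariant under a rescaling of $s$, and they give~\eqref{eq:deriv}.

\begin{thebibliography}{CPW15}

\bibitem[AB26]{AB26} M.~Albenque and J.~Bouttier. \emph{The slice decomposition of planar hypermaps}. arXiv:2509.06850.

\bibitem[BB11]{BB11} O.~Bernardi and M.~Bousquet-M\'elou. \emph{Counting colored planar maps: algebraicity results}. J. Combin. Theory Ser. B 101 (2011), 315--377.

\bibitem[BCW21]{BCW21} J.~Bausch, T.~S.~Cubitt and J.~D.~Watson. \emph{Uncomputability of phase diagrams}. Nature Commun. 12 (2021), 452.

\bibitem[BEL26]{BEL26} J.~Bouttier, B.~Eynard and T.~Lejeune. \emph{Enumeration of plane hypermaps with a mixed boundary I}. arXiv:2608.19947.

\bibitem[Ber66]{Ber66} R.~Berger. \emph{The undecidability of the domino problem}. Mem. Amer. Math. Soc. 66 (1966).

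\bibitem[BK87]{BK87} D.~V.~Boulatov and V.~A.~Kazakov. \emph{The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents}. Phys. Lett. B 186 (1987), 379--384.

\bibitem[Bor14]{Bor14} G.~Borot. \emph{Formal multidimensional integrals, stuffed maps, and topological recursion}. Ann. Inst. Henri Poincar\'e D 1 (2014), 225--264.

\bibitem[BS02]{BS02} M.~Bousquet-M\'elou and G.~Schaeffer. \emph{The degree distribution in bipartite planar maps: applications to the Ising model}. arXiv:math/0211070.

\bibitem[CPW15]{CPW15} T.~S.~Cubitt, D.~Perez-Garcia and M.~M.~Wolf. \emph{Undecidability of the spectral gap}. Nature 528 (2015), 207--211.

\bibitem[Eyn16]{Eyn16} B.~Eynard. \emph{Counting Surfaces}. Progress in Mathematical Physics 70, Birkh\"auser, 2016.

\bibitem[GP15]{GP15} S.~Garrabrant and I.~Pak. \emph{Pattern avoidance is not P-recursive}. arXiv:1505.06508.

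\bibitem[Kaz86]{Kaz86} V.~A.~Kazakov. \emph{Ising model on a dynamical planar random lattice: exact solution}. Phys. Lett. A 119 (1986), 140--144.

\bibitem[MR20]{MR20} L.~Man\v{c}inska and D.~E.~Roberson. \emph{Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs}. Proc. 61st FOCS (2020), 661--672.

\bibitem[Rob71]{Rob71} R.~M.~Robinson. \emph{Undecidability and nonperiodicity for tilings of the plane}. Invent. Math. 12 (1971), 177--209.

\bibitem[SBR02]{SBR02} M.~V.~Sapir, J.-C.~Birget and E.~Rips. \emph{Isoperimetric and isodiametric functions of groups}. Ann. of Math. 156 (2002), 345--466.

\bibitem[Tac22]{Tac22} Y.~Tachikawa. \emph{Undecidable problems in quantum field theory}. arXiv:2203.16689.

\bibitem[Tok25]{Tok25} N.~Tokka. \emph{Ising model with external magnetic field on random planar maps: critical exponents}. arXiv:2511.03688.

\bibitem[Tut63]{Tut63} W.~T.~Tutte. \emph{A census of planar maps}. Canad. J. Math. 15 (1963), 249--271.

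\bibitem[Whi26]{Whi26} W.~Whistler. \emph{Tractability of planar counting problems is undecidable on small domains}. arXiv:2612.20631.

\end{thebibliography}

\end{document}
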